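\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Jul}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\selfmap}{\circlearrowleft}

\title[A short proof of the crochet decomposition]{A short proof of the crochet decomposition of postcritically finite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

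\begin{document}

\begin{abstract}
Dudko, Hlushchanka, and Schleicher proved that a B\"ottcher expanding map with non-empty Fatou set splits canonically into Sierpi\'nski maps and crochet maps. We give a short proof of their theorem, including uniqueness. The decomposing multicurve is obtained in one step: it consists of the essential boundary curves of the fibers of the map that collapses the Fatou components. The proof needs no recursion on small maps, no gluing of crochet maps, and no construction of the quotient cactoid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A postcritically finite rational map can be viewed as a branched covering of a marked sphere, and then it can be cut along any invariant multicurve into simpler coverings, its \emph{small maps} \cite{Pil}. An arbitrary cut says little about the shape of the Julia set. In a mating, for instance, each of the two pieces spreads over all of it. Dudko, Hlushchanka, and Schleicher \cite{DHS} found a canonical cut that records how the Fatou components touch. In this paper we give a shorter route to their main theorem.

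\subsection{Expanding maps and quotients}
We work with \emph{B\"ottcher expanding maps} $f\colon(S^2,A)\selfmap$, a class that contains all postcritically finite rational maps (see Section~\ref{ss:exp}). Let $\sim$ be the smallest closed equivalence relation on $S^2$ under which each Fatou component lies in one class. We write
\[\pi=\pi_f\colon S^2\to X_f=S^2/{\sim}\]
for the quotient map and call the classes \emph{fibers}.

The map $f$ is a \emph{crochet map} if $A$ lies in a finite connected forward-invariant graph on which $f$ has entropy zero. It is a \emph{Sierpi\'nski map} if it has Fatou components, these are Jordan domains with pairwise disjoint closures, and no marked point lies on the boundary of any of them. The Julia set is then a Sierpi\'nski carpet \cite{Why58}.

\subsection{Crochet decomposition}
Each periodic small sphere $S$ of an invariant multicurve has a small map and a \emph{small Julia set} $\Jul_S\subset\Jul(f)$; see Sections~\ref{ss:small} and~\ref{ss:smallJ}. The following is \cite[Theorem C]{DHS}, with a description of the multicurve added.

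\begin{maintheorem}\label{thm:A}
Suppose that $f\colon(S^2,A)\selfmap$ is B\"ottcher expanding and has non-empty Fatou set. Up to isotopy, exactly one invariant multicurve has the following properties. Each of its small maps is a Sierpi\'nski map or a crochet map, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi(\Jul_S)$ is a sphere if the small map on $S$ is Sierpi\'nski;
\item $\pi(\Jul_S)$ is a point if the small map on $S$ is crochet;
\item distinct small spheres in \textup{(ii)} give distinct points.
\end{enumerate}
This multicurve consists of the essential boundary curves of the fibers of $\pi$.
\end{maintheorem}

We have made two conventions explicit, since uniqueness fails without them. First, the condition on marked points in the definition of a Sierpi\'nski map is the requirement of \cite[Proposition 1.1(ii)]{DHS} that $\sim$ be trivial on $A$. Without it, a carpet map with a marked fixed point on the boundary of a fixed Fatou component would have two decompositions. Second, (iii) compares small spheres rather than subsets of $\Jul(f)$. The two small Julia sets of the mating of the Basilica and the Rabbit coincide as sets.

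Along the way we prove the equivalence of the first two conditions of \cite[Theorem B]{DHS}.

\begin{maintheorem}\label{thm:B}
A B\"ottcher expanding map $f$ with non-empty Fatou set is crochet if and only if $X_f$ is a point. The graph can then be chosen to meet the Fatou set along internal rays and the Julia set in a countable set.
\end{maintheorem}

\subsection{Earlier work and the present proof}
The proof in \cite{DHS} builds clusters of Fatou components level by level, cuts along their boundaries, repeats this in the small maps, and glues some crochet pieces back together. It then constructs an inverse limit of finite cactoids and identifies it with $X_f$. Cui, Gao, and Zeng \cite{CGZ} independently obtained a closely related decomposition for rational maps. They also begin with maximal chains of Fatou components, and continue with renormalization and blow-ups.

We go in the opposite direction and start from $\pi$. Three observations then suffice.
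\begin{enumerate}
\item The fibers are disjoint continua that pull back to fibers. Their boundary curves therefore form an invariant multicurve (Lemma~\ref{lem:multicurve}).
\item The semi-conjugacy that places a small map inside $f$ is monotone, and it is finite-to-one on the Julia set of the small map. So the quotient map of a small map descends to a map on $X_f$ (Proposition~\ref{prop:descent}). This replaces the construction of the cactoid and also gives uniqueness.
\item If a zero-entropy graph is chosen so that its preimage has the fewest components, then its clusters are already disjoint (Proposition~\ref{prop:clusters}). This replaces the hierarchy of clusters, the recursion, and the gluing.
\end{enumerate}
The third step is not effective, so it does not replace the algorithm of \cite{DHS}.

Several tools are borrowed. The pullback argument goes back to Rees and Shishikura \cite{Shi00}; it is applied to small Julia sets in \cite{CPT,BD,DHS,CYY}, and a bound on the resulting identifications appears in \cite[\S3]{DHS}. Cantor sets of curves are studied in \cite{CPT}, and the tree of a multicurve comes from \cite{Shi89,Pil}. Our invariant families are a variant of the stable sets of \cite{CGZ}, and Lemma~\ref{lem:sierp} is related to the Levy arc criterion of \cite{BD}. Clusters, and the idea of enlarging a graph by a periodic bubble ray selected in a quotient torus, are due to \cite[\S4]{DHS}; see also \cite{Park}. No result of \cite{DHS} or \cite{CGZ} is used below.

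\subsection{Organization of this paper}
Section~\ref{sec:back} collects background. Section~\ref{sec:models} proves the descent property. Section~\ref{sec:families} studies invariant families of continua, and Section~\ref{sec:clusters} constructs such a family from a zero-entropy graph. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Notations and conventions}
We fix a metric on $S^2$, and limits of compact sets are Hausdorff limits. Isotopies are ambient and rel.\ $A$. A continuum may be a point. A simple closed curve in $S^2\setminus A$ is \emph{essential} if each side contains at least two marked points. A \emph{hole} of a compact connected surface in $S^2$ is a component of its complement.

A compact set $K$ \emph{separates} two distinct points if no component of $S^2\setminus K$ contains both; this includes the case where one of them lies in $K$. Let $B$ be a finite set with $|B|\ge3$. We say that $K$ \emph{fills} $B$ if it separates every two points of $B$. It is \emph{simple on} $B$ if one component of $S^2\setminus K$ contains all but at most one point of $B$. Note that
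\begin{equation}\label{eq:fill}
\text{two continua that fill the same set must intersect.}
\end{equation}
Indeed, if $K$ fills $B$ and $K'$ lies in a component $U$ of $S^2\setminus K$, then the continuum $S^2\setminus U$ misses $K'$ and contains two points of $B$.

We use three classical facts \cite{Why42,Moo}. The components of the classes of a closed equivalence relation on $S^2$ form a closed equivalence relation. A uniform limit of homeomorphisms of $S^2$ is onto and \emph{monotone}, so preimages of connected sets are connected. The quotient of $S^2$ by a closed relation whose classes are points and closed Jordan disks is a sphere (Moore's theorem).

\subsection{B\"ottcher expanding maps}\label{ss:exp}
Let $f\colon(S^2,A)\selfmap$ be an orientation-preserving branched covering of degree at least two, where the finite set $A$ contains $f(A)$ and the critical values. Let $A^\infty$ be the union of the cycles that contain a critical point. The map is \emph{B\"ottcher expanding} if its first return maps at $A^\infty$ are locally conjugate to power maps and it expands a length metric on $S^2\setminus A^\infty$ with cusps at $A^\infty$. The Fatou set is the basin of $A^\infty$, and $\Jul(f)$ is its complement. We use the following facts from \cite{BD}.
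\begin{enumerate}[label=(E\arabic*)]
\item Each Fatou component is eventually periodic and has a B\"ottcher parametrization by the unit disk, which extends continuously to the closed disk. This defines centers, closed internal rays, equipotentials, and round \emph{B\"ottcher disks}. Marked points in the Fatou set are centers.
\item Let $W$ be the union of the open B\"ottcher disks of a common radius around the points of $A^\infty$, so that $f(W)\subset W$. There are $\eta>0$ and $\eps_n\to0$ such that $\diam X\le\eps_n$ whenever $X$ is connected, $f^n(X)\cap W=\emptyset$, and $\diam f^n(X)\le\eta$.
\item A \emph{Levy cycle} is an essential curve isotopic to a degree one component of one of its iterated preimages. B\"ottcher expanding maps have none. Conversely, a covering as above that has a periodic critical point and no Levy cycle is isotopic to a B\"ottcher expanding map, which is unique up to conjugacy.
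\end{enumerate}
The letter $W$ always denotes a set as in (E2). By (E2), cycles in $\Jul(f)$ are repelling, so a point of $\Jul(f)$ with finite $\omega$-limit set is preperiodic.

From now on, $f$ is B\"ottcher expanding and $A^\infty\neq\emptyset$. If $|A|=2$, then $f$ is conjugate to $z^{\pm d}$ and both theorems are clear. We therefore assume $|A|\ge3$.

\begin{lemma}\label{lem:shrink}
Let $\PP$ be an equicontinuous family of paths in $S^2\setminus W$. Call a concatenation $\ell_n\ell_{n+1}\cdots\ell_m$ an \emph{$n$-chain} if each $f^j\circ\ell_j$ is constant or belongs to $\PP$. Then the diameters of $n$-chains tend to $0$ uniformly as $n\to\infty$.
\end{lemma}
\begin{proof}
The paths of $\PP$ can be cut into a bounded number $C$ of pieces of diameter at most $\eta$, so $\diam\ell_j\le C\eps_j$. Choose $k$ with $\eps_k\le\eta/2$, and $n_0$ with $C(\eps_n+\dots+\eps_{n+k-1})\le\eta/2$ for all $n\ge n_0$. After the first $k$ terms of an $n_0$-chain are removed, $f^k$ maps the rest to an $n_0$-chain with fewer terms. By induction, every $n_0$-chain has diameter at most $\eta$. Hence $(n_0+n)$-chains have diameter at most $\eps_n$.
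\end{proof}

Apply this to the internal rays of the finitely many non-periodic Fatou components with periodic image. It follows that for each $\eps>0$ only finitely many Fatou components have diameter greater than $\eps$. In particular, the closed Fatou components of a Sierpi\'nski map, together with the remaining single points, form a closed equivalence relation. These sets are then the fibers, and $X_f$ is a sphere.

By the definition of $\sim$, a continuous map from $S^2$ to a Hausdorff space that is constant on each Fatou component is constant on each fiber.

\begin{lemma}\label{lem:fibers}
The fibers are continua. The image of a fiber is a fiber, and so is each component of its preimage.
\end{lemma}
\begin{proof}
The components of the fibers form a closed relation that still collapses each Fatou component, so the fibers are connected. The map $\pi\circ f$ and the set-valued map $z\mapsto\pi(f^{-1}(z))$ are continuous and constant on each Fatou component, hence on each fiber $K$. Thus $f(K)$ lies in a fiber, and $\pi(f^{-1}(K))$ is finite. So each component of $f^{-1}(K)$ lies in a fiber and therefore equals it. Such a component maps onto $K$.
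\end{proof}

\subsection{Invariant multicurves}
A \emph{multicurve} $\CC$ is a possibly empty set of disjoint, pairwise non-isotopic essential curves. It is \emph{invariant} if the essential components of $f^{-1}(\CC)$ represent exactly the isotopy classes of $\CC$. A \emph{small sphere} $S$ is the closure of a component of $S^2\setminus\CC$. Let $A_S$ consist of $A\cap S$ and one marked point from each hole of $S$; then $|A_S|\ge3$.

For each $n$, exactly one of the pieces into which $f^{-n}(\CC)$ cuts the sphere fills $A_S$. This piece $S'$ is isotopic to $S$ with finitely many disks removed, each containing at most one marked point. We put $f_*^n(S)=f^n(S')$.

Let $T$ be the tree with the small spheres as vertices and the curves of $\CC$ as edges. The components of $f^{-1}(\CC)$ isotopic to an edge $e$ are linearly ordered, and their images form a non-trivial edge path $f_*(e)$. This extends $f_*$ to a self-map of $T$, compatibly with iteration.

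An oriented edge $e$ is \emph{periodic} if some $f_*^n(e)$ with $n\ge1$ begins with $e$. It is \emph{fixed} if this holds for $n=1$, and \emph{tight} if $f_*(e)=e$. An essential curve $\delta$ is a \emph{bicycle curve} if two components of some $f^{-n}(\delta)$ are isotopic to $\delta$. For an edge, this means that some $f_*^n(\delta)$ traverses $\delta$ twice.

\begin{lemma}\label{lem:tree}
Suppose that all periodic oriented edges are fixed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An invariant subtree that has an edge but no bicycle curve contains a tight edge.
\item Suppose that $T$ has an edge but no bicycle curve, and that one endpoint of each tight edge has been selected. Then there is a selected vertex such that all fixed oriented edges starting at it are tight.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be fixed, not tight, and not a bicycle curve. Write $f_*(e)=ev$ and $O(e)=\bigcup_{n\ge0}f_*^n(v)$. The path $f_*^n(e)=e\,v\,f_*(v)\cdots f_*^{n-1}(v)$ traverses $e$ only once. Hence $O(e)$ is an invariant subtree that contains the terminal vertex of $e$ but not $e$, and the reversed edge $\bar e$ is not fixed.

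(a) Take a minimal invariant subtree with an edge inside the given one. It contains a periodic oriented edge $e$. This edge is tight, since otherwise $O(e)$ would be smaller.

(b) Otherwise, at each selected vertex there starts a fixed edge $e$ that is not tight. By (a), we can follow $e$ and then a path in $O(e)$ to reach a selected vertex again. Repeating, we obtain a closed path made of such steps. Among the initial edges of these steps, choose $e$ so that $O(e)$ has the most edges. A closed path in a tree that traverses $e$ also traverses $\bar e$. Since $\bar e$ is not fixed, $e$ lies in $O(e')$ for another initial edge $e'$. Then $O(e')\supset e\cup O(e)$, a contradiction.
\end{proof}

\subsection{Small maps}\label{ss:small}
We recall the construction from \cite{Pil}. Let $f_*^k(S)=S$ with $k\geq1$ minimal, and consider $f^k\colon S'\to S$. Collapse each hole of $S'$ and of $S$ to a point, and identify the two resulting spheres using the isotopy above. This gives the \emph{small map} on $S$, a branched covering of a sphere marked by $A_S$.

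If $\CC=\emptyset$, the small map is $f$. Otherwise, it sends collapsed holes of $S$ to collapsed holes of $S$. The periodic ones correspond to the periodic oriented edges starting at $S$. Since $f$ has no Levy cycle, they lie in critical cycles, and the small map has no Levy cycle either. By (E3), we may represent the small map by a B\"ottcher expanding map $g\colon(S^2,A_S)\selfmap$ with non-empty Fatou set.

Put $Y=S\setminus W$, with $W$ small. The holes of $Y$ correspond to a $g$-invariant subset of $A_S$ that lies in the Fatou set of $g$ and contains all its critical cycles. Choose coordinates for $g$ in which these holes are B\"ottcher disks of a common radius. Then $g^{-1}(Y)\subset Y$ and $\bigcap_n g^{-n}(Y)=\Jul(g)$. By construction,
\begin{equation}\label{eq:small}
g=f^k\circ h\quad\text{on }g^{-1}(Y),
\end{equation}
where $h$ is isotopic to the identity rel.\ $A$ and a neighborhood of $A^\infty$. Indeed, the isotopies used to define $g$ move $g^{-1}(Y)$ within a compact set that avoids the collapsed holes and $A^\infty$, and they can be cut off outside a neighborhood of this set.

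\section{Expanding models}\label{sec:models}

\subsection{Descent}
\begin{definition}
A \emph{model} in $f$ consists of compact surfaces $Y'\subset Y\subset S^2\setminus A^\infty$ and a homeomorphism $h$, isotopic to the identity rel.\ $A$ and a neighborhood of $A^\infty$, with the following properties.
\begin{itemize}
\item $Y'$ is a union of components of $\tilde f^{-1}(Y)$, where $\tilde f=f\circ h$.
\item The restriction $g=\tilde f\colon Y'\to Y$ is expanding: for every sufficiently small continuum $V\subset Y$, the diameters of the components of $g^{-n}(V)$ tend to $0$ uniformly.
\end{itemize}
We write $Q=\bigcap_n g^{-n}(Y)$.
\end{definition}

Note that $g^{-n}(Y)$ is a union of components of $\tilde f^{-n}(Y)$. Lift the isotopy from $\id$ to $h$ under $f^n$ to an isotopy from $\id$ to a homeomorphism $h_n$, and set $H_n=h_{n-1}\circ\dots\circ h_0$. Then
\[f^n\circ H_{n+m}=H_m\circ\tilde f^n.\]

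\begin{lemma}\label{lem:tau}
The maps $H_n$ converge uniformly to a monotone map $\tau$ that fixes $A$ pointwise and satisfies $\tau\circ\tilde f=f\circ\tau$. Moreover, $\tau(Q)\subset\Jul(f)$, and $\tau|_Q$ is finite-to-one.
\end{lemma}
\begin{proof}
Choose $W$ disjoint from $Y$ and fixed pointwise by the isotopy. The points $H_n(x)$ and $H_m(x)$, $m>n$, are joined by an $n$-chain for the family of non-constant tracks of the isotopy. So convergence follows from Lemma~\ref{lem:shrink}. All $H_n$ fix $A\cup W$ pointwise. Hence the forward-invariant set $\tau(Q)$ misses $W$ and lies in $\Jul(f)$.

Cover $\Jul(f)$ by finitely many open Jordan disks $D$, each containing at most one marked point and none from the Fatou set. No critical point in $\Jul(f)$ is periodic. So the degree of $f^n$ on any component of $f^{-n}(D)$ is at most the product $d_0$ of the local degrees of these critical points. Cover $Y$ by $r$ continua $V\subset Y$, so small that their $g^n$-preimages shrink and that $\tau(V)$ lies in one of the disks $D$ whenever it meets $\Jul(f)$.

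Suppose that more than $rd_0$ distinct points $x_i\in Q$ have the same image $z$. Take $n$ so large that no two of them lie in one component of any $g^{-n}(V)$. Some $V$ contains $g^n(x_i)$ for more than $d_0$ indices $i$. Then $f^n(z)\in\tau(V)\subset D$ for some $D$. Let $D_n$ be the component of $f^{-n}(D)$ containing $z$. For large $m$ we have $H_m(V)\subset D$ and $H_{n+m}(x_i)\in D_n$. The homeomorphism $H_{n+m}$ carries $\tilde f^{-n}(V)$ onto $f^{-n}(H_m(V))$. So more than $d_0$ components of the latter set lie in $D_n$. Each of them maps onto $H_m(V)$, contradicting the degree bound.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $v$ be a continuous map from $S^2$ to a metric space, constant on each component of $S^2\setminus Q$. Then $v=p\circ\tau$, where $p$ is continuous and constant on each fiber of $\pi$. Moreover, $p$ is constant on every subsequential limit of continua $X_n\subset S^2\setminus f^{-n}(Y)$.
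\end{proposition}
\begin{proof}
The continuum $\tau^{-1}(z)$ meets $Q$ in a finite set. Its $v$-image is thus countable and connected, hence a point. So $v=p\circ\tau$, and $p$ is continuous because $\tau$ is a quotient map. If $F$ is a Fatou component of $f$, then $\tau^{-1}(F)$ is connected and misses $Q$. So $p$ is constant on $F$, and hence on each fiber. Finally, $H_n(Q)\subset f^{-n}(Y)$, so $v\circ H_n^{-1}$ is constant on $X_n$; and $v\circ H_n^{-1}=p\circ\tau\circ H_n^{-1}$ converges uniformly to $p$.
\end{proof}

\subsection{Small Julia sets and bicycles}\label{ss:smallJ}
Let $S$ be a periodic small sphere of an invariant multicurve. By \eqref{eq:small}, its small map $g$ gives a model in $f^k$ with $Y=S\setminus W$ and $Q=\Jul(g)$. The set $S_n=H_n(g^{-n}(Y))$ is the unique component of $f^{-kn}(Y)$ that fills $A_S$. The \emph{small Julia set} is
\[\Jul_S=\tau(\Jul(g))=\lim_{n\to\infty}S_n.\]
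An isotopy of $Y$ moves $S_n$ along lifted tracks, which shrink. So $\Jul_S$ is independent of all choices and unchanged when $f$ is replaced by an iterate. In particular, it is the small Julia set of \cite{DHS}, where all small maps are modeled at once. Since $\Jul(g)$ fills $A_S$, and $\tau$ is monotone and fixes $A$, the set $\Jul_S$ fills $A_S$.

Let $F$ be a periodic Fatou component of $g$, and replace $k$ by a multiple for which $F$ is fixed. Then $F$ contains a hole $\Delta$ of $Y$, and the boundary curves of $g^{-n}(Y)$ in $F$ converge to $\partial F$. Hence
\begin{equation}\label{eq:limit}
\tau(\partial F)=\lim_{n\to\infty}\gamma_n,
\end{equation}
where $\gamma_n\subset\partial S_n$ is a component of $f^{-kn}(\partial\Delta)$ isotopic to $\partial\Delta$.

\begin{corollary}\label{cor:p}
Let $S$ be a periodic small sphere with small map $g$.
\begin{enumerate}[label=\textup{(\alph*)}]
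\item There is a continuous map $p_S\colon S^2\to X_g$, constant on the fibers of $\pi$, with $p_S\circ\tau=\pi_g$. It maps $\Jul_S$ onto $X_g$. It is constant on the small Julia set of every other periodic small sphere of the same multicurve.
\item For every bicycle curve $\delta$ there is a non-constant continuous function $p_\delta$ that is constant on the fibers of $\pi$. It can be chosen constant on $\Jul_S$ if $\delta$ can be isotoped off $S$. It is non-constant on $\Jul_S$ if $\delta$ can be isotoped into $S$ but not off $S$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Apply Proposition~\ref{prop:descent} to $v=\pi_g$. Every fiber of $\pi_g$ meets $\Jul(g)$, and every other small sphere can be isotoped off $Y$.

(b) Pass to an iterate for which $S$ is fixed and two components of $f^{-1}(\delta)$ are isotopic to $\delta$. By (E3), their degrees $d_1,d_2$ are at least $2$. Let $Y=[0,1]\times\R/\Z$ be a thin annulus around $\delta$, and let $Y'=([0,\frac13]\cup[\frac23,1])\times\R/\Z$. Choose $h$ taking the two annuli of $Y'$ to the two corresponding components of $f^{-1}(Y)$, so that $f\circ h$ has the form $(t,\theta)\mapsto(\pm3t+c_i,\pm d_i\theta)$ on them. This is a model, and $Q$ is the product of the middle-thirds Cantor set with a circle. Let $v$ be the Cantor function of $t$, extended by $0$ and $1$ to the holes of $Y$. Proposition~\ref{prop:descent} gives a function $p_\delta$ that is non-constant on $\tau(Q)$.

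If $\delta$ can be isotoped off $S$, choose a representative of $S$ disjoint from $Y$. Then $S_n$ misses $f^{-n}(Y)$, so $p_\delta$ is constant on $\Jul_S$. In the second case, choose a representative with $Y\subset S\setminus W$. Each component of $H_n(g^{-n}(Y))$ is an annulus isotopic to $Y$ and contained in $f^{-n}(S\setminus W)$. It cannot lie in a hole of $S_n$, so it lies in $S_n$. Hence $\tau(Q)\subset\Jul_S$.
\end{proof}

\section{Invariant families of continua}\label{sec:families}

\subsection{The multicurve of a family}
\begin{definition}
An \emph{invariant family} is a collection $\KK$ of pairwise disjoint continua, its \emph{members}, with the following properties. Every Fatou component lies in a member. The image of a member is a member, and so is every component of its preimage.
\end{definition}

By Lemma~\ref{lem:fibers}, the fibers form an invariant family. A second example is constructed in Section~\ref{sec:clusters}.

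Let $K$ be a continuum. Each component $U$ of $S^2\setminus K$ is an open disk. A Jordan curve in $U\setminus A$ that separates $U\cap A$ from $K$ is a \emph{boundary curve} of $K$. Its isotopy class depends only on $K$ and $U$, and it can be taken arbitrarily close to $K$. For each $U$ with at least two marked points, remove from $S^2$ the closed disk in $U$ bounded by such a curve. The remaining domain $N\supset K$ is the \emph{hull} of $K$. Each component of $N\setminus K$ is an unmarked annulus or a disk with at most one marked point.

\begin{lemma}\label{lem:multicurve}
Let $\KK$ be an invariant family.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The essential boundary curves of the members form, up to isotopy, an invariant multicurve $\CC_\KK$.
\item If a member fills some three marked points, its hull is isotopic to the interior of a small sphere of $\CC_\KK$.
\item Let $S$ be a small sphere of $\CC_\KK$. A member whose hull is isotopic to the interior of $S$ fills $A_S$. There is at most one such member, and all other members are simple on $A_S$.
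\end{enumerate}
\end{lemma}
\begin{proof}
(a) The members are disjoint compact sets, so any finitely many boundary curves can be chosen disjoint. They therefore form a multicurve. The unmarked annulus between a member $K$ and a boundary curve lifts to annuli of the same kind for the components $K'$ of $f^{-1}(K)$, and every complementary component of every $K'$ occurs in this way. Since inessential curves have inessential preimages, the multicurve is invariant.

(b), (c) Let $K$ be a member with hull $N$. The continuum $K$ separates the same pairs of marked points as $\overline N$. Every curve of $\CC_\KK$ can be chosen disjoint from $K$, and can then be isotoped off $N$. Count the boundary curves of $N$ together with the marked points in $N$. If there are at least three, the boundary curves are essential, and $\overline N$ is isotopic to a small sphere. Otherwise, $N$ is an annulus around a curve of $\CC_\KK$ or a disk with at most one marked point. This proves (b). It also shows that $N$ is isotopic to the interior of $S$, or can be isotoped into a hole of $S$, or is a disk with at most one marked point. In the last two cases $K$ is simple on $A_S$. Uniqueness follows from \eqref{eq:fill}.
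\end{proof}

We call $S$ \emph{filled} if some member fills $A_S$, and \emph{free} otherwise.

\begin{lemma}\label{lem:hull}
Let $K$ be a continuum with more than one point, and let $X\subset S^2\setminus A^\infty$ be a continuum that can be isotoped into the hull $N$ of $K$. Then each component $X_n$ of $f^{-n}(X)$ lies in the $r_n$-neighborhood of a single component $K_n$ of $f^{-n}(K)$, where $r_n\to0$. Moreover, $K_n$ separates any two marked points that $X_n$ separates.
\end{lemma}
\begin{proof}
Lifted isotopies have shrinking tracks, so we may assume $X\subset N$. Let $N_n$ be the component of $f^{-n}(N)$ containing $X_n$. Each component of $N_n\setminus f^{-n}(K)$ is a disk with at most one marked point, or an unmarked annulus with one end on $\partial N_n$. In both cases, the part of its boundary in $f^{-n}(K)$ is connected. Since $N_n$ is connected, it contains exactly one component $K_n$ of $f^{-n}(K)$. The same description shows that two marked points in one component of $S^2\setminus K_n$ lie in one component of $S^2\setminus N_n$. This gives the last claim.

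Choose a path in $N\setminus A^\infty$ whose image contains $X$ and meets $K$. Its subpaths form an equicontinuous family, and their lifts join each point of $X_n$ to $K_n$. Now apply Lemma~\ref{lem:shrink}.
\end{proof}

\subsection{Filled and free small spheres}
\begin{lemma}\label{lem:sierp}
Suppose that each component of the union of the closed periodic Fatou components of $f$ is simple on $A$. Then $f$ is a Sierpi\'nski map.
\end{lemma}
\begin{proof}
Each such component contains only one marked point. So the closed periodic Fatou components $\overline{F_a}$, $a\in A^\infty$, are pairwise disjoint, and each lies in an open Jordan disk $D_a$ with $D_a\cap A=\{a\}$. Every component of $f^{-n}(D_a)$ is a disk containing exactly one preimage of $a$. It thus contains exactly one component of $f^{-n}(F_a)$, together with its closure. It follows that all Fatou components have pairwise disjoint closures and have no marked points on their boundaries. It also follows that they are all Jordan domains once the $F_a$ are.

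Pass to an iterate fixing $F_a$, with degree $d\ge2$. Let $\beta\colon\R\to\partial F_a$ be the $1$-periodic B\"ottcher parametrization, so $f(\beta(t))=\beta(dt)$. Use coordinates in which $a=0$ and another marked point is $\infty$. Then $\beta=e^\lambda$ with $\lambda$ continuous and $\lambda(t+1)=\lambda(t)+2\pi i$. If $\beta$ is not injective on $\R/\Z$, then $\lambda(s)=\lambda(t)$ for some $s<t$. The loop $\beta|_{[s,t]}$ then has winding number zero about $0$. It lies in the component $D'$ of $f^{-1}(D_a)$ around $0$, a disk that omits $\infty$, so it is contractible in $D'\setminus\{0\}$. Its image is contractible in $D_a\setminus\{0\}$, so $\lambda(ds)=\lambda(dt)$. By induction, $\lambda(d^ns)=\lambda(d^nt)$ for all $n$. This is impossible, because $\lambda(t)-2\pi it$ is bounded.
\end{proof}

\begin{proposition}\label{prop:types}
Let $\KK$ be an invariant family, and let $S$ be a periodic small sphere of $\CC_\KK$ with small map $g$.
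\begin{enumerate}[label=\textup{(\alph*)}]
\item If a member $K$ fills $A_S$, then $\Jul_S\subset K$.
\item If $S$ is free and $\tau(\partial F)$ lies in a member for every periodic Fatou component $F$ of $g$, then $g$ is a Sierpi\'nski map.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Apply Lemma~\ref{lem:hull} to $X=S\setminus W$. The sets $S_n$ lie in shrinking neighborhoods of members that fill $A_S$. These members all equal $K$.

(b) Let $L$ be a component of the union of the closed periodic Fatou components of $g$. The members are disjoint, so $\tau(L\cap\Jul(g))$ lies in a single member $K$. Since $S$ is free, some component $U$ of $S^2\setminus K$ contains all but at most one point of $A_S$. The connected set $\tau^{-1}(U)$ contains the same points and misses $L\cap\Jul(g)$. It is not contained in a Fatou component of $g$, since it contains two points of $A_S$. Hence it misses $L$. So $L$ is simple on $A_S$, and Lemma~\ref{lem:sierp} applies to $g$.
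\end{proof}

\begin{proposition}\label{prop:trivial}
Suppose that $X_f$ is a point. Let $\KK$ be an invariant family in which every member has an iterated image that meets $A$. Then $\KK=\{S^2\}$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:p}, there is no bicycle curve, and no small map of $\CC_\KK$ is Sierpi\'nski.

First let $\CC_\KK=\emptyset$, so that $g=f$ and $\tau=\id$. By Proposition~\ref{prop:types}(b), the only small sphere is not free. By part (a), one member contains $\Jul(f)$. It meets the closure of each Fatou component, so it equals $S^2$.

Now suppose that $\CC_\KK\ne\emptyset$. Pass to an iterate for which all periodic oriented edges and periodic Fatou components are fixed. Let $\gamma$ be a tight edge with endpoints $S$ and $S^*$. Only one component $\gamma_n$ of $f^{-n}(\CC_\KK)$ is isotopic to $\gamma$. It lies on the boundary of both $S_n$ and $S^*_n$, so
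\[\lim\gamma_n\subset\Jul_S\cap\Jul_{S^*}.\]
By Proposition~\ref{prop:types}(a), $S$ and $S^*$ are not both filled.

On the other hand, $\gamma$ is a boundary curve of a member. By tightness, it is also a boundary curve of all images of that member, and hence of a member $K$ containing a marked point. As $\gamma$ is essential, $K$ fills three marked points: one of its own, a second one on the same side of $\gamma$, and one on the other side. By Lemma~\ref{lem:multicurve}, its hull is isotopic to the interior of $S$ or $S^*$. Thus exactly one endpoint of $\gamma$ is free, and $\lim\gamma_n\subset K$.

Select the free endpoint of each tight edge. Lemma~\ref{lem:tree}(b) gives a free fixed vertex $S$ at which all periodic oriented edges are tight. Let $F$ be a periodic Fatou component of its small map. The hole in $F$ is either bounded by a tight edge or is a component of $W$. By \eqref{eq:limit}, $\tau(\partial F)$ is accordingly a limit $\lim\gamma_n$ as above or the boundary of a Fatou component of $f$. In both cases it lies in a member. So the small map is Sierpi\'nski by Proposition~\ref{prop:types}(b), a contradiction.
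\end{proof}

\section{Zero-entropy graphs and their clusters}\label{sec:clusters}

\subsection{Enlarging a graph}
A finite graph $G\supset A$, possibly disconnected, is \emph{admissible} if $f(G)\subset G$, the set $G\cap\Jul(f)$ is countable, and $G$ meets each Fatou component either not at all or in its center and finitely many internal rays. The set $A$ itself is admissible. Every ergodic invariant measure on an admissible graph is carried by a cycle, so the entropy is zero.

If $G$ is admissible, so are the graphs $G^n=f^{-n}(G)$, which increase with $n$. Fix $W$ and put
\[E^n=G^n\cup f^{-n}(\overline W).\]
This set is $G^n$ with finitely many B\"ottcher disks attached around its centers, so $E^n$ and $G^n$ have corresponding components. Two points are \emph{$G$-linked in $D$} if a path in some $E^n\cap D$ joins them. We omit $D$ when $D=S^2$.

\begin{lemma}\label{lem:ray}
An internal ray that lands at a preperiodic point is preperiodic.
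\end{lemma}
\begin{proof}
We use the argument of \cite[Lemma 18.8]{Mil}. The rays of periodic Fatou components that land on a given cycle form a compact invariant subset $\Theta$ of finitely many circles of angles. Since $f$ is locally injective at the cycle, it is injective on $\Theta$. An iterate expands angles, so preimages in $\Theta$ of small sets are smaller by a definite factor. Hence $\Theta$ is covered by a fixed number of arbitrarily small sets, and is finite.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $G$ be admissible and $D$ an open disk. Let $\varphi\colon D\to D$ be an inverse branch of an iterate of $f$ such that the sets $\varphi^k(D)$ shrink to a point $y\in D\cap\Jul(f)$. Let $D^*$ be a component of $f^{-n}(D)$ containing exactly one preimage $y^*$ of $y$. Let $z\in D^*$, and suppose that $w=f^n(z)$ and $\varphi(w)$ are $G$-linked in $D$. Then $z$ and $y^*$ are $G'$-linked for some admissible $G'\supset G$.
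\end{lemma}
\begin{proof}
Let $u$ be a path linking $w$ to $\varphi(w)$ in $D$. The path $u\,\varphi(u)\,\varphi^2(u)\cdots$ converges to $y$. A lift $\ell$ of it starting at $z$ converges to $y^*$, and all points of $\ell$ are $G$-linked to $z$.

Suppose that $\ell$ meets a Fatou component with $y^*$ on its boundary. The center of this component lies in some $G^m$ and is $G$-linked to $z$. An internal ray from the center to $y^*$ is preperiodic by Lemma~\ref{lem:ray}. Adding its orbit to $G^m$ gives $G'$.

Otherwise, the Fatou components meeting the tails of $\ell$ shrink to $y^*$, because only finitely many have diameter greater than any given $\eps$. Hence those meeting $\varphi^k(u)$ shrink to $y$. Let $q$ be the period of $y$ and $\psi$ the local inverse of $f^q$ at $y$. Choose a small neighborhood $V\subset D$ of $y$ such that $\psi(V)\subset V$, the map $\varphi$ is a power of $\psi$ on $V$, the map $f^q$ is injective on $V$, and $V,f(V),\dots,f^{q-1}(V)$ are disjoint.

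Replace $u$ by some $\varphi^k(u)$ that lies in $V$ together with all Fatou components it meets. Then push $u$ radially inside these components into some $G^m$, moving its endpoints to centers if they are Fatou points. Now $u\subset G^m\cap V$ joins a point $w'$ to $\varphi(w')$, and $w'$ is $G$-linked to $w$ in $D$.

It suffices to find $G'$ for which some point of $\Lambda=\bigcup_{k\ge0}\psi^k(u)$ is $G'$-linked to $y$ in $V$. Indeed, after applying a power of $\psi$, that point lies on some $\varphi^k(u)$. Then $w$ is $G'$-linked to $y$ in $D$, and this link lifts to a link from $z$ to $y^*$. In particular, we may assume $y\notin u$.

Identify each point of $V\setminus\{y\}$ with its $\psi$-image. Only finitely many of the sets $\psi^k(u)$ meet $u$, and they lie in a common finite graph. So the image of $u$ in the quotient is a finite graph. The path $u$ becomes a loop in this graph whose lifts are not closed. Simple cycles generate the first homology of a graph, so some simple cycle also has non-closed lifts. One such lift is an arc $u_0\subset\Lambda$ from a point $w_0$ to $\psi^s(w_0)$, with $s\ge1$. The set
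\[\Sigma=\{y\}\cup\bigcup_{k\ge0}\psi^k(u_0)\]
consists of $s$ arcs that meet only at their common endpoint $y$, and $f^q(\Sigma)=\Sigma\cup f^q(u_0)$. Increase $m$ so that $G^m$ contains $u_0,\dots,\psi^{s-1}(u_0)$.

If $\Sigma\setminus\{y\}$ meets $G^m$ arbitrarily close to $y$, then $G'=G^m$ works, by local connectivity. If not, put
\[G'=G^m\cup\Sigma\cup f(\Sigma)\cup\dots\cup f^{q-1}(\Sigma).\]
This set is forward invariant. Near $f^i(y)$, the arcs of $f^i(\Sigma)$ meet $G^m$ at most in $f^i(y)$, as one sees by applying $f^{q-i}$. Away from the cycle of $y$, they lie in some $G^{m'}$. So $G'$ is a finite graph, and its intersection with $\Jul(f)$ is countable. The added arcs start in $G^m$ and cross Fatou components along internal rays, so $G'$ is admissible.
\end{proof}

\subsection{Clusters of an extremal graph}
Among the admissible graphs all of whose components meet $A$, choose $G$ so that $G^1$ has the fewest components. Put $B=f^{-1}(A)\supset A$. For $b\in B$ and $n\ge1$, let $E^n_b$ be the component of $E^n$ containing $b$. The \emph{cluster} of $b$ is the continuum
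\[K_b=\overline{E_b^\infty},\qquad\text{where }E_b^\infty=\bigcup_{n\geq1} E^n_b.\]
The choice of $G$ has the following consequence.
\begin{equation}\label{eq:max}
\text{If $b,b'\in B$ are $G'$-linked for an admissible $G'\supset G$, then $E_b^1=E_{b'}^1$.}
\end{equation}
To see this, pull $G'$ back until $b$ and $b'$ lie in one of its components. Let $G''$ be the union of those components of $G'$ that meet $A$. Then $b$ and $b'$ lie in one component of $f^{-1}(G'')\supset G^1$. Each component of $f^{-1}(G'')$ meets $B$, so it contains a component of $G^1$. By minimality, it contains only one.

\begin{lemma}\label{lem:tails}
For every $\eps>0$ there is an $m$ such that, for all $b\in B$ and $n\ge m$, each point of $E^n_b$ is joined to $E^m_b$ by a path in $E^n_b$ of diameter less than $\eps$.
\end{lemma}
\begin{proof}
We first show by induction that $E_b^{n+1}\cap E^n=E_b^n$ for all $n\ge1$. Let $C$ be a component of $E^n$ inside $E^{n+1}_b$. By \eqref{eq:max}, it is enough to show that $C$ meets $B$. This holds for $n=1$ because every component of $G$ meets $A$. For $n>1$, the set $f(C)$ is a component of $E^{n-1}$ inside $E^n_{f(b)}$. By induction it contains $f(b)\in A$, so $C$ meets $B$.

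Each $E^2_c$, $c\in B$, is the image of a path. Let $\PP$ consist of the subpaths of these paths, in either direction, that avoid $W$. Every point of $E_c^2\setminus E^1$ is joined to $E^1$ by a path in $\PP$: stop at the first visit to $E^1\supset\overline W$. Lifting under $f^{n-1}$, we join any point of $E_b^{n+1}$ within $E_b^{n+1}$ to $E_b^{n+1}\cap E^n=E^n_b$. Concatenate these lifts and apply Lemma~\ref{lem:shrink}.
\end{proof}

\begin{proposition}\label{prop:clusters}
If $K_b\cap K_{b'}\neq\emptyset$, then $E^1_b=E^1_{b'}$, and so $K_b=K_{b'}$. Consequently, the components of the sets $f^{-n}(K_a)$, for $a\in A$ and $n\ge0$, form an invariant family.
\end{proposition}
\begin{proof}
Let $x\in K_b\cap K_{b'}$. If $x$ is in a Fatou component, then its center is $G$-linked to $b$ and $b'$, and \eqref{eq:max} applies. So let $x\in\Jul(f)$. If $x$ is preperiodic, let $y_0$ be a point of its cycle. Otherwise, let $y_0\notin A$ be an $\omega$-limit point of $x$. Choose disks $D'\Subset D$ around $y_0$ such that $D\cap A\subset\{y_0\}$ and (E2) applies to $D$.

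The points of $D'\cap\bigcup_{c\in B}E_c^\infty$ fall into finitely many classes under the relation of being $G$-linked in $D$. Indeed, by Lemma~\ref{lem:tails}, there are an $m$ and a compact subset of $D$ such that each of them is $G$-linked in $D$ to a point of $E^m$ in that subset. Since $E^m$ is locally connected, only finitely many components of $E^m\cap D$ meet the subset. Let $M$ be the number of classes.

Choose $M^2+1$ times $n_1<n_2<\cdots$ with $f^{n_i}(x)\in D'$, and with $f^{n_i}(x)=y_0$ in the preperiodic case. Space them so widely that, for $i<j$, every component of $f^{-(n_j-n_i)}(D)$ meeting $D'$ is compactly contained in $D$. Let $D_i$ be the component of $f^{-n_i}(D)$ containing $x$. Choose $z\in E_b^\infty$ and $z'\in E_{b'}^\infty$ so close to $x$ that, for all $i$, they lie in $D_i$ and their $f^{n_i}$-images lie in $D'$.

By the pigeonhole principle, there are $i<j$ such that $f^{n_i}(z)$ and $f^{n_j}(z)$ are $G$-linked in $D$, and likewise for $z'$. The map $f^{n_j-n_i}\colon f^{n_i}(D_j)\to D$ is a homeomorphism: either $D$ is unmarked, or its only marked point is the non-critical periodic point $y_0$. Its inverse $\varphi$ sends $f^{n_j}(z)$ to $f^{n_i}(z)$, and likewise for $z'$. By (E2), the sets $\varphi^k(D)$ shrink to a periodic point $y\in\Jul(f)$, which equals $y_0$ in the preperiodic case. In both cases, $D_j$ contains exactly one point $y^*$ of $f^{-n_j}(y)$.

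Apply Lemma~\ref{lem:attach} to $z$, and then to $z'$ with the enlarged graph. We obtain an admissible graph for which both points are linked to $y^*$. Then $b$ and $b'$ are linked, and \eqref{eq:max} proves the first claim.

Since $f$ is open, $f(K_b)=K_{f(b)}$ and $f^{-1}(K_a)=\bigcup_{f(b)=a}K_b$. So each component of $Z=\bigcup_{a\in A}K_a$ is a component of $f^{-1}(Z)$. Pulling back, each component of $f^{-n}(Z)$ is a component of $f^{-n-1}(Z)$. Finally, $Z$ contains the periodic Fatou components. This gives the second claim.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Crochet maps}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $X_f$ is a point. Propositions~\ref{prop:clusters} and~\ref{prop:trivial} show that $K_a=S^2$ for all $a\in A$. By Proposition~\ref{prop:clusters} again, $A$ lies in one component of $G^1$. This component is a connected admissible graph, so $f$ is crochet.

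Conversely, let $G\supset A$ be a finite connected forward-invariant graph. Let $V$ consist of $A$ and the branch points of $G$, so that $f(V)\subset V$. By an \emph{edge} we mean a component of $G\setminus V$ with both ends in $V$. The set $f^{-n}(V)$ cuts each edge into arcs that $f^n$ maps homeomorphically onto edges. The $\pi$-images of these arcs shrink uniformly. Indeed, the parts of an edge near $A^\infty$ lift into Fatou components, and the lifts of the rest shrink by Lemma~\ref{lem:shrink}.

Suppose that $\pi$ is non-constant on some edge. For large $n$, every such edge contains two of these arcs on which $\pi$ is non-constant. By Lemma~\ref{lem:fibers}, $\pi$ is also non-constant on their images. Hence $f|_G$ has entropy at least $(\log2)/n$.

So if the entropy is zero, $A$ lies in one fiber. The hull of this fiber is $S^2$, and Proposition~\ref{prop:types}(a) shows that the fiber contains $\Jul(f)$. As every fiber meets $\Jul(f)$, the space $X_f$ is a point.
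\end{proof}

In particular, no map is both crochet and Sierpi\'nski.

\subsection{Existence of the decomposition}
Let $\CC$ be the multicurve of the family of fibers (Lemmas~\ref{lem:fibers} and~\ref{lem:multicurve}). Let $S$ be a periodic small sphere of $\CC$, with small map $g$.

\emph{Suppose that $S$ is filled by a fiber $K$.} Then $\Jul_S\subset K$ by Proposition~\ref{prop:types}(a). By Corollary~\ref{cor:p}(a), $X_g=p_S(\Jul_S)$ is a point, so $g$ is crochet by Theorem~\ref{thm:B}. The fiber $K$ determines $S$ through its hull. This proves (ii) and (iii) for the filled small spheres.

\emph{Suppose that $S$ is free.} Let $F$ be a periodic Fatou component of $g$, containing the hole $\Delta$ of $S\setminus W$. The curve $\partial\Delta$ belongs to $\CC$ or lies in a Fatou component of $f$. In either case it can be isotoped into the hull of a fiber with more than one point. By Lemma~\ref{lem:hull}, the curves $\gamma_n$ in \eqref{eq:limit} lie in shrinking neighborhoods of fibers. Since $\sim$ is closed, $\tau(\partial F)$ lies in a fiber. Proposition~\ref{prop:types}(b) now shows that $g$ is Sierpi\'nski.

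For an arbitrary Fatou component $F$ of $g$, the connected set $\tau(\partial F)$ has an iterated image in a fiber, so it lies in a fiber by Lemma~\ref{lem:fibers}. Thus $\pi\circ\tau$ is constant on the fibers of $\pi_g|_{\Jul(g)}$. It makes no further identifications, because $\pi_g=p_S\circ\tau$ and $p_S$ factors through $\pi$. Hence $\pi(\Jul_S)$ is homeomorphic to the sphere $X_g$. This proves (i), and with it the existence part of Theorem~\ref{thm:A}.

\subsection{Uniqueness of the decomposition}
Let $\DD$ be any invariant multicurve with the properties in Theorem~\ref{thm:A}.

\smallskip
\emph{Step 1: $\CC\subset\DD$ up to isotopy.} Let $\gamma\in\CC$ be a boundary curve of a fiber $K$, and let $S$ be a periodic small sphere of $\DD$ with small map $g$. We claim that $\gamma$ can be isotoped off $S$.

If $g$ is crochet, then $\Jul_S$ lies in a fiber by (ii), and we may choose $\gamma$ disjoint from that fiber. For large $n$, the isotopic curve $H_n^{-1}(\gamma)$ misses $\Jul(g)$, so it lies in a Fatou component $D$ of $g$.

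If $g$ is Sierpi\'nski, then $\pi_g=p_S\circ\tau$ is constant on $\tau^{-1}(K)$. So $\tau^{-1}(K)$ lies in a set $L$ that is a point or a closed Fatou component of $g$. Choose an open disk $D\supset L$ with $D\cap A=L\cap A$. If $\gamma$ is close to $K$ and $n$ is large, then $H_n^{-1}(\gamma)\subset D$.

In both cases, either $D$ contains at most one marked point, or $D$ contains a hole of $S$ and no marked point outside this hole. Since $\gamma$ is essential, the latter holds, and $\gamma$ can be isotoped into the hole. This proves the claim.

Now let $S$ be any small sphere of $\DD$, and choose $n$ so that $f_*^n(S)$ is periodic. By invariance, $\gamma$ is isotopic to a component of $f^{-n}(\gamma_0)$ with $\gamma_0\in\CC$. By the claim, we may take $\gamma_0$ disjoint from $f_*^n(S)$. Hence $\gamma$ can be isotoped off $S$ as well. It follows that $\gamma$ has zero intersection number with every curve of $\DD$, so it can be isotoped into some small sphere of $\DD$. As it can also be isotoped off that sphere, it is isotopic to one of its boundary curves.

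\smallskip
\emph{Step 2: $\DD=\CC$.} Assume that $\CC\subsetneq\DD$. In the tree of $\DD$, the edges of $\DD\setminus\CC$ form a forest, which is forward invariant because $\CC$ is invariant. Pass to an iterate for which some component $T^*$ of this forest is invariant and all periodic oriented edges are fixed. The union of the vertices of $T^*$ is a fixed small sphere $S^*$ of $\CC$. We claim that
\begin{equation}\label{eq:same}
\pi(\Jul_S)=\pi(\Jul_{S^*})\quad\text{for every fixed vertex $S$ of $T^*$.}
\end{equation}

We may choose $A_{S^*}\supset A_S$. Both $S_n$ and $S_n^*$ fill $A_S$, so they intersect by \eqref{eq:fill}. Since $S\subset S^*$, this gives $S_n\subset S_n^*$ and $\Jul_S\subset\Jul_{S^*}$. If $S^*$ is filled, then $\pi(\Jul_{S^*})$ is a point and \eqref{eq:same} follows. If $S^*$ is free, then all fibers are simple on $A_{S^*}$, while $\Jul_S$ fills $A_S$. So $\pi(\Jul_S)$ is not a point, and by (i) and (ii) it is a sphere. It lies in the sphere $\pi(\Jul_{S^*})$, so the two coincide by invariance of domain. This proves \eqref{eq:same}.

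Suppose that $T^*$ contains a bicycle curve $\delta$. Let $S$ be the initial vertex of a fixed oriented edge of $T^*$. By Corollary~\ref{cor:p}(b), the function $p_\delta$ is constant on $\Jul_S$ but not on $\Jul_{S^*}$. Since it factors through $\pi$, this contradicts \eqref{eq:same}.

Hence $T^*$ contains a tight edge, by Lemma~\ref{lem:tree}(a). Its endpoints $S$ and $S^\dagger$ are distinct fixed vertices, and $\pi(\Jul_S)=\pi(\Jul_{S^\dagger})$ by \eqref{eq:same}. By (iii), their small maps are not both crochet, so we may assume that the one on $S$ is Sierpi\'nski. Then $p_S$ factors through $\pi$, maps $\Jul_S$ onto a sphere, and is constant on $\Jul_{S^\dagger}$. This contradiction completes the proof of Theorem~\ref{thm:A}. \qed

\begin{thebibliography}{Why58}

\bibitem[BD18]{BD}
L.~Bartholdi and D.~Dudko.
Algorithmic aspects of branched coverings IV/V. Expanding maps.
\emph{Trans. Amer. Math. Soc.}, 370(11):7679--7714, 2018.

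\bibitem[CGZ24]{CGZ}
G.~Cui, Y.~Gao, and J.~Zeng.
Invariant graphs in Julia sets and decompositions of rational maps.
arXiv:2408.12371, 2024.

\bibitem[CPT16]{CPT}
G.~Cui, W.~Peng, and Tan Lei.
Renormalizations and wandering Jordan curves of rational maps.
\emph{Comm. Math. Phys.}, 344:67--115, 2016.

\bibitem[CYY23]{CYY}
G.~Cui, F.~Yang, and L.~Yang.
Decomposition of rational maps by stable multicurves.
arXiv:2309.03464, 2023.

\bibitem[DHS22]{DHS}
D.~Dudko, M.~Hlushchanka, and D.~Schleicher.
A canonical decomposition of postcritically finite rational maps and their maximal expanding quotients.
arXiv:2209.02800, 2022.

\bibitem[Mil06]{Mil}
J.~Milnor.
\emph{Dynamics in one complex variable}.
Third edition, Princeton University Press, 2006.

\bibitem[Moo25]{Moo}
R.~L. Moore.
Concerning upper semi-continuous collections of continua.
\emph{Trans. Amer. Math. Soc.}, 27:416--428, 1925.

\bibitem[Par22]{Park}
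I.~Park.
Julia sets with Ahlfors-regular conformal dimension one.
arXiv:2209.13384, 2022.

\bibitem[Pil03]{Pil}
K.~M. Pilgrim.
\emph{Combinations of complex dynamical systems}.
Lecture Notes in Mathematics 1827, Springer, 2003.

\bibitem[Shi89]{Shi89}
M.~Shishikura.
Trees associated with the configuration of Herman rings.
\emph{Ergodic Theory Dynam. Systems}, 9:543--560, 1989.

\bibitem[Shi00]{Shi00}
M.~Shishikura.
On a theorem of M.~Rees for matings of polynomials.
In \emph{The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Series 274, Cambridge University Press, 2000.

\bibitem[Why42]{Why42}
G.~T. Whyburn.
\emph{Analytic topology}.
Amer. Math. Soc. Colloquium Publications 28, 1942.

\bibitem[Why58]{Why58}
G.~T. Whyburn.
Topological characterization of the Sierpi\'nski curve.
\emph{Fund. Math.}, 45:320--324, 1958.

\end{thebibliography}
\end{document}
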